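\documentclass{article}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}{\paragraph{Proof.}}{\hfill\rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\begin{center}
{\LARGE A Local Limit Theorem for Associated Sequences\\[4pt] and Random Fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Keywords}: association, FKG inequality, local limit theorem, random fields, linear processes.

\begin{center}\textbf{Abstract}\end{center}

By a theorem of Newman, a stationary associated random field with summable covariances satisfies the central limit theorem. We show that these hypotheses also yield local limit theorems. For sequences, the uniform local theorems of Gnedenko and Stone hold if and only if the natural arithmetic condition is met. No mixing coefficient, no rate of decay of the covariances and no moment beyond the second is involved. In every dimension, again without a rate, the sums become asymptotically normal in total variation once a fixed independent random variable is added, and aperiodic integer-valued sums satisfy the local theorem in total variation. For aperiodic fields summed over cubes, the uniform local theorem holds as soon as the tail of the covariance series is $O((\log r)^{-3-\epsilon})$. Examples include linear processes with dependent innovations, coverage processes and percolation.

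\section{Introduction}

Let $T_n$ be the number of heads in $n$ tosses of a fair coin, with $n$ even. By de Moivre's formula, $P(T_n=n/2)\sim\sqrt{2/(\pi n)}$. The variable $T_n+\mathbf 1\{T_n\ge n/2\}$ obeys the same central limit theorem (CLT) as $T_n$, but it never takes the value $n/2$. Thus a local limit theorem can be destroyed by an amount of dependence that the CLT does not notice, even when the dependence is positive.

For independent identically distributed summands the local theorem is due to Gnedenko (1948) in the lattice case, and to Shepp (1964) and Stone (1965) in the non-lattice case. Szewczak and Weber (2022) survey the subject. Results for dependent variables usually rest on a structure that exposes independent or conditionally independent pieces. This may be a Markov property (Dolgopyat and Sarig, 2023), a Gibbs specification (Dobrushin and Tirozzi, 1977; Procacci and Scoppola, 2023), or an embedded independent sum (Penrose and Peres, 2011). Fortune, Peligrad and Sang (2021), whose paper is our starting point, proved a uniform local theorem for linear random fields with independent innovations. There the characteristic function of the sum is an infinite product. It is natural to ask whether a local theorem for random fields can be obtained from information on the covariances, without any such representation.

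For the CLT, the classical setting in which covariances suffice is that of associated variables (Esary, Proschan and Walkup, 1967). A field $X=(X_j)_{j\in\Z^d}$ is \emph{associated} if $\Cov(F(X),G(X))\ge0$ for all coordinatewise nondecreasing square integrable functions $F,G$ of finitely many coordinates. Nondecreasing functions of independent variables are associated, and so are spin systems satisfying the FKG inequality. Put $\rho(j)=\Cov(X_0,X_j)\ge 0$. Our standing hypothesis is
\begin{equation}\tag{N}
X\text{ is strictly stationary and associated},\qquad 0<\sigma^2:=\sum_{j\in\Z^d}\rho(j)<\infty .
\end{equation}
Newman (1980) proved the CLT under (N). Invariance principles, convergence rates and Fisher information bounds followed; see Newman and Wright (1981), Birkel (1988), Johnson (2001), Goldstein and Wiroonsri (2018), and the book by Bulinski and Shashkin (2007). The earlier result closest to ours is that of Wood (1985), who obtained a local theorem of Shepp's type for a special class of stationary associated sequences. We know of no local theorem under (N) alone.

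For finite $A\subset\Z^d$ let $S(A)=\sum_{j\in A}X_j$. Given finite sets $\Gamma_n$, write
\[
S_n=S(\Gamma_n),\qquad B_n^2=\Var (S_n),\qquad \varphi_n(t)=\E e^{itS_n},
\]
and let $p_n$ be the normal density with mean $\E S_n$ and variance $B_n^2$. We study the uniform local limit theorem
\begin{equation}\label{LLT}
\lim_{n\to\infty}\ \sup_{u\in\R}\ B_n\big|P(u\le S_n\le u+c)-c\,p_n(u)\big|=0\quad\text{for every }c>0,
\end{equation}
and, for integer-valued fields, its counterpart
\begin{equation}\label{LLTZ}
\lim_{n\to\infty}\ \sup_{k\in\Z}\ B_n\big|P(S_n=k)-p_n(k)\big|=0 .
\end{equation}
For $d=1$ we give necessary and sufficient conditions for both under (N). For every $d$ we prove a total variation form under (N), and we prove (\ref{LLT}) and (\ref{LLTZ}) under an additional logarithmic condition.

Covariance inequalities control $\varphi_n$ only up to additive errors that are much larger than $1/B_n$, so we do not try to integrate $|\varphi_n|$. Instead we use stationarity to write the law of $S_n$ as the mean occupation measure of the sums over translates of $\Gamma_n$. We show that this random measure oscillates little at each small scale, and we use association to pass from that integrated statement to a bound at every single point.

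Section 2 contains the results, Section 3 the examples and Section 4 the proofs.

We write $Q_k=\{1,\dots,k\}^d$ and $\theta(r)=\sum_{\|j\|_\infty>r}\rho(j)$. A sequence $(\Gamma_n)$ is \emph{van Hove} if $|\Gamma_n\triangle(\Gamma_n+j)|=o(|\Gamma_n|)$ for each $j$. The Fourier transform is $\hat f(t)=\int e^{-ity}f(y)\,dy$, and its support is the \emph{spectrum} of $f$. The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ of functions refer to the real line, while $\|\cdot\|_2$ is the $L^2$ norm of a random variable. A configuration is denoted by $x=(x_j)$, and $e_j$ is the unit vector at site $j$. Test functions of $x$ depend on finitely many coordinates. ``$\lambda$-Lipschitz'' means $\lambda$-Lipschitz in each argument separately. Constants $C$ may depend on the law of $X$ and may change from line to line.

\section{Main Results}

We first recall the CLT. For van Hove sets see Bulinski and Shashkin (2007, Chapter 3).

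\begin{theorem}\label{CLT}
(Newman, 1980) Assume (N) and let $(\Gamma_n)$ be van Hove. Then $B_n^2\sim\sigma^2|\Gamma_n|$, and $(S_n-\E S_n)/B_n$ converges in distribution to the standard normal law.
\end{theorem}

Our first result is its local form for sequences.

\begin{theorem}\label{seq}
Let $d=1$ and $\Gamma_n=\{1,\dots,n\}$, and assume (N).
\begin{enumerate}
\item[(i)] Relation (\ref{LLT}) holds if and only if $\varphi_n(t)\to0$ for every $t\ne0$.
\item[(ii)] If $X$ is integer-valued, then (\ref{LLTZ}) holds if and only if $P(S_n\equiv r \bmod q)\to1/q$ for all integers $q\ge2$ and $r$.
\end{enumerate}
\end{theorem}

\begin{remark}
For independent variables these conditions say that $X_0$ is non-lattice, or has maximal span one. So Theorem \ref{seq} contains the finite variance theorems of Stone and Gnedenko. No rate and no uniformity in $t$ is required in (i). In (ii) the proof uses only one modulus, and it satisfies $q\le 2\sigma^2/\E|X_0-\E X_0|$. In particular, (\ref{LLTZ}) is automatic for sequences of zeros and ones with $\sigma^2<2\rho(0)$.
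\end{remark}

\begin{remark}
The covariances cannot be merely slowly diverging: the CLT itself may then fail (Herrndorf, 1984). Stationarity on the whole line is also essential. If $\varepsilon_1,\dots,\varepsilon_n$ are the coin tosses of the Introduction, the variables $\varepsilon_j+n^{-1}\mathbf 1\{T_n\ge n/2\}$ are exchangeable and associated, and their mutual covariances are $O(n^{-3/2})$. Their sum is an integer and misses the value $n/2$.
\end{remark}

For fields we use a version of the non-lattice condition that allows for a boundary. Let
\[
\beta_k(t)=\sup_G\big|\E\, e^{itS(Q_k)}G(X)\big|,
\]
where $G$ runs over the $1$-Lipschitz functions of the coordinates outside $Q_k$ with $|G|\le1$. We call $X$ \emph{aperiodic at} $t$ if $\beta_k(t)\to0$. For independent variables this means $|\E e^{itX_0}|<1$.

\begin{theorem}\label{TV}
Let $d\ge1$, assume (N), and let $(\Gamma_n)$ be van Hove.
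\begin{enumerate}
\item[(i)] There is a probability density $\kappa$, depending only on the law of $X$, with the following property. If $U$ has density $\kappa$ and is independent of $X$, then the total variation distance between the law of $S_n+U$ and $N(\E S_n,B_n^2)$ tends to zero.
\item[(ii)] If $X$ is integer-valued and aperiodic at every $t\notin2\pi\Z$, then $\sum_{k}|P(S_n=k)-p_n(k)|\to0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{field}
Let $d\ge2$ and $\Gamma_n=Q_n$. Assume (N) and
\begin{equation}\label{log}
\theta(r)=O\big((\log r)^{-3-\epsilon}\big)\quad\text{for some }\epsilon>0.
\end{equation}
If $X$ is aperiodic at every $t\neq0$, then (\ref{LLT}) holds. If $X$ is integer-valued and aperiodic at every $t\notin2\pi\Z$, then (\ref{LLTZ}) holds.
\end{theorem}

\begin{remark}\label{crit}
The field is aperiodic at $t$ whenever, for some finite $A$, the variable $Z=e^{itS(A)}$ is not almost surely a function of $X_{A^c}$. Indeed, let $w=1-\bar Z\,\E(Z\mid X_{A^c})$. Then $\E w>0$, and $\E\, w\,e^{itS(Q_k)}G=0$ if $A\subset Q_k$ and $G$ is as above. Average this identity over the translates of $A$ inside $Q_k$ and apply the ergodic theorem (the field is ergodic by Lemma \ref{cov}). In particular, for a field of zeros and ones it suffices that $X_0$ is not determined by the other variables.
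\end{remark}

\begin{remark}
We do not know whether (\ref{log}) can be removed from Theorem \ref{field}. The long memory linear fields of Fortune, Peligrad and Sang (2021) lie outside the scope of (N).
\end{remark}

\section{Examples}

\textbf{Example 1}. Let $X_j=\sum_i a_i\varepsilon_{j-i}$ with $a_i\ge0$ and $0<\bar a=\sum_i a_i<\infty$, where the innovation field $\varepsilon$ satisfies (N). Then $X$ satisfies (N). It satisfies (\ref{log}) if $\varepsilon$ does and $\sum_{\|i\|_\infty>r}a_i$ obeys the same bound.

If $\varepsilon$ is aperiodic at $\bar at$, then $X$ is aperiodic at $t$. To see this, fix a translate $Q$ of $Q_l$ at the centre of $Q_k$ and let $k\to\infty$. Up to an error that vanishes in mean, $e^{itS(Q_k)}G(X)$ equals $\exp(i\bar at\sum_{j\in Q}\varepsilon_j)$ times a bounded $\bar a(1+|t|)$-Lipschitz function of the other innovations. Then let $l\to\infty$. We thus obtain (\ref{LLT}) for short memory linear processes with aperiodic associated innovations, and for such fields under (\ref{log}).

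\medskip
\textbf{Example 2}. In Example 1 let $d=1$, $\bar a=1$ and $a_i=0$ for $i<0$, and let the innovations be independent symmetric signs. With $r_i=\sum_{j>i}a_j$ we have $|\varphi_n(t)|\le\prod_{i=0}^{n-1}|\cos (t(1-r_i))|$. If $\sum r_i^2=\infty$, this tends to zero for every $t\ne0$. So (\ref{LLT}) holds although the innovations are lattice. At $t\in\pi\Z$ the decay comes from the ends of the interval only, and Theorem \ref{seq} allows this.

\medskip
\textbf{Example 3}. At each site of $\Z^d$, independently, place a Poisson$(\lambda)$ number of discrete cubes with independent side lengths distributed as $L$, where $P(L=1)>0$. Let $X_j$ indicate that $j$ is covered. This field is associated, and $\rho(j)$ is at most the mean number of cubes covering both $0$ and $j$. Hence $\theta(r)\le\lambda\E (L^{2d};L>r)$. Adding a cube of side one at an uncovered origin changes $X_0$ only, so Remark \ref{crit} applies. If $\E L^{2d}<\infty$, the covered volume satisfies the local theorem in total variation, and for $d=1$ it satisfies (\ref{LLTZ}). For $d\ge2$, (\ref{LLTZ}) holds if $\E L^{2d}(\log L)^{3+\epsilon}<\infty$.

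\medskip
\textbf{Example 4}. In Bernoulli bond percolation on $\Z^d$ with $p_c<p<1$, let $X_j$ indicate that $j$ belongs to the infinite cluster. This field is associated and its covariances decay exponentially (see Goldstein and Wiroonsri, 2018). With positive probability the origin is isolated and one of its neighbours is in the infinite cluster. Opening the edge between them changes $X_0$ only. Therefore the number of sites of the infinite cluster in $Q_n$ satisfies (\ref{LLTZ}). Penrose and Peres (2011) treat related cluster statistics by a method that uses the independence of the underlying variables.

\section{Proofs}

We assume (N) and, after subtracting a constant, $\E X_0=0$. We use two standard facts. \emph{Bernstein's inequality}: if $f$ has spectrum in $[-w,w]$, then $\|f'\|_p\le w\|f\|_p$ for $p=1,\infty$. \emph{Wiener's lemma}: if $f\in L^1$ and $\hat f$ has no zero on a compact set, then near that set $1/\hat f$ is the Fourier transform of an integrable function.

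\subsection{Preliminary lemmas}

\begin{lemma}\label{cov}
(Newman, 1980; Bulinski and Shabanovich, 1998) If the real functions $F$ and $G$ have Lipschitz constants $a_i$ and $b_i$ in the coordinate $x_i$, then $|\Cov(F(X),G(X))|\le\sum_{i,j}a_ib_j\rho(i-j)$.
\end{lemma}

In particular $X$ is ergodic, and a real $\lambda$-Lipschitz function of the coordinates in $A$ has standard deviation at most $\sigma\lambda|A|^{1/2}$. Complex functions are split into real and imaginary parts.

The next lemma turns integrated bounds into pointwise ones.

\begin{lemma}\label{anti}
There are $a>0$ and $C$ with the following property. Let $A$ be finite, let $0\le\Psi\le G$ be bounded Borel functions of $x$, and let $b_i\ge0$, finitely many being nonzero. Suppose that $G(x)+\sum_i b_ix_i$ is nondecreasing and that $G(x)-G(x-ae_j)\ge\Psi(x)$ for all $j\in A$. Then
\[
\E\Psi(X)\le C|A|^{-1/2}\|G(X)\|_2+C|A|^{-1}\sum_ib_i .
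\]
\end{lemma}

\begin{proof}
Choose $a>0$ with $P(X_0>a)>0$, and put $\chi(y)=\min\{(y-a)^+,1\}$. Let $\tilde G=G+\sum b_ix_i$, and let $\tilde G_j$ be $\tilde G$ with $x_j$ replaced by $0$. By association $\E X_j\tilde G_j\ge0$. By monotonicity $x_j(\tilde G-\tilde G_j)\ge a\chi(x_j)\Psi$ for $j\in A$. Therefore
\[
a\,\E\Big[\Psi\sum_{j\in A}\chi(X_j)\Big]\le\E S(A)\tilde G\le\sigma|A|^{1/2}\|G\|_2+\sigma^2\sum_i b_i .
\]
By Lemma \ref{cov}, the expectation on the left is at least $|A|\,\E\chi(X_0)\,\E\Psi-\sigma|A|^{1/2}\|\Psi\|_2$.
\end{proof}

We now introduce a monotone coupling, in the spirit of Stein's method (Barbour, Holst and Janson, 1992). Association gives $\E X_0^-G\le \E X_0^+G$ for bounded nondecreasing $G$. So the measures $X_0^-dP$ and $X_0^+dP$ on $\R^{\Z^d}$, which have equal mass, are stochastically ordered. By the theorem of Strassen (1965) (see also Kamae, Krengel and O'Brien, 1977), they are the two marginals of a measure $\nu$ carried by the pairs $x\le x'$. Note that $\int(x_j'-x_j)\,d\nu=\rho(j)$. Define
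\[
D=\sum_j(x'_j-x_j),\qquad \kappa(y)=\sigma^{-2}\nu(D>y)\,\mathbf 1\{y\ge0\}.
\]
Then $D>0$ almost everywhere and $\int D\,d\nu=\sigma^2$, so $\kappa$ is a probability density. For Lipschitz $f$ put
\[
\mathcal Df(s)=\int f'(s+y)\kappa(y)\,dy=\sigma^{-2}\int\big(f(s+D)-f(s)\big)\,d\nu .
\]
The operator $\mathcal D$ multiplies $e^{its}$ by $it\hat\kappa(-t)$. Hence the zero set of $\hat\kappa$ is
\[
\mathcal Z=\{t\ne0:\ e^{itD}=1\ \ \nu\text{-a.e.}\},
\]
and $\mathcal Z\cup\{0\}$ is a discrete subgroup of $\R$. If the original field is integer-valued, this subgroup is $(2\pi/q)\Z$ for an integer $q\geq 1$. In that case $D\ge q$, and so $\sigma^2\ge q\E|X_0|/2$.

\begin{lemma}\label{stein}
There are numbers $\Delta(A)$, invariant under translations of $A$ and tending to zero along every van Hove sequence, such that the following holds. If $F(x,s)$ is a $\lambda$-Lipschitz function of $s\in\R$ and of the coordinates outside $A$, and $\mathcal D$ acts on $s$, then
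\[
\Big|\E\,\mathcal DF(X,S(A))-\frac{\E\, S(A)F(X,S(A))}{\sigma^2|A|}\Big|\le\lambda\Delta(A).
\]
In particular, $|\E\,\mathcal DF(X,S(A))|\le\lambda\Delta(A)+\sigma^{-1}|A|^{-1/2}\sup|F|$.
\end{lemma}

\begin{proof}
Let $\nu_j$ be the translate of $\nu$ by $j$, and let $s$ and $s'$ be the sums of $x$ and $x'$ over $A$. Then $\E X_jF=\int(F(x',s')-F(x,s))\,d\nu_j$. Replacing $F(x',s')$ by $F(x,s+D)$ changes the integrand by at most $2\lambda\sum_{i\notin A}(x'_i-x_i)$. After this replacement the integral equals
\[
\int_0^\infty\E\big[\partial_sF(X,S(A)+y)\,\kappa_j(y)\big]dy,\qquad \kappa_j(y)=X_j^-\,\nu_j(D>y\mid x=X).
\]
Averaging over $j\in A$ gives the inequality, with
\[
\Delta(A)=\frac{2}{\sigma^2|A|}\sum_{j\in A,\,i\notin A}\rho(i-j)+\int_0^\infty\E\Big|\frac1{\sigma^2|A|}\sum_{j\in A}\kappa_j(y)-\kappa(y)\Big|\,dy .
\]
The first term vanishes along van Hove sequences by (N). For each $y$, $(\kappa_j(y))_j$ is a nonnegative stationary function of $X$ with mean $\sigma^2\kappa(y)$. So the second term vanishes by the mean ergodic theorem and dominated convergence.
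\end{proof}

Fix a real even $\psi$ such that $\hat\psi$ is smooth, equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. From now on $0<|\xi|\le K$ and $0<\omega\le|\xi|/4$, where $K$ is arbitrary but fixed and constants may depend on it. Put
\[
g(y)=g_{\xi,\omega}(y)=\omega e^{i\xi y}\psi(\omega y),\qquad E_n(\xi,\omega)=B_n\sup_u|\E g(S_n-u)|.
\]
The spectrum of $g$ lies in $[\xi-2\omega,\xi+2\omega]$, and
\[
\|g\|_1=\|\psi\|_1,\qquad \|g\|_\infty\le C\omega,\qquad \|g'\|_1\le C|\xi|,\qquad \int|yg(y)|\,dy\le C/\omega .
\]
The function $u\mapsto\E g(S_n-u)$ is unchanged by convolution with the fixed Schwartz function $2K\psi(2K\,\cdot)$. Hence, with $a$ as in Lemma \ref{anti},
\begin{equation}\label{avg}
E_n(\xi,\omega)\le CB_n\sup_u\int_u^{u+a}|\E g(S_n-y)|\,dy .
\end{equation}

\begin{lemma}\label{red}
Let $(\Gamma_n)$ be van Hove and assume the following.
\begin{enumerate}
\item[(a)] There are $\delta\in(0,1/4]$, $s>1$ and $C$ such that $E_n(\xi,\delta|\xi|)\le C(\log L)^{-s}$ whenever $L:=\min(1/|\xi|,|\xi|B_n)\ge C$.
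\item[(b)] For each $\xi\notin\mathcal Z\cup\{0\}$ there is $\omega$ with $E_n(\xi,\omega)\to0$.
\item[(c)] $\lim_{\omega\to0}\limsup_nE_n(\xi,\omega)=0$ for each $\xi\in\mathcal Z$.
\end{enumerate}
Then (\ref{LLT}) holds. If the original field is integer-valued and (c) is assumed only for $\xi\in\mathcal Z\setminus2\pi\Z$, then (\ref{LLTZ}) holds.
\end{lemma}

\begin{proof}
Let $\hat h$ be smooth with compact support. In the integer case let this support lie in $(-2\pi,2\pi)$. We claim that
\begin{equation}\label{smooth}
\sup_uB_n\Big|\E h(S_n-u)-p_n(u)\int h\Big|\to0 .
\end{equation}
If $f\in L^1$ has spectrum in $[\xi-\omega,\xi+\omega]$, then $f=f*g$, and so
\begin{equation}\label{band}
B_n\sup_u|\E f(S_n-u)|\le\|f\|_1E_n(\xi,\omega).
\end{equation}
Let $\psi_w(y)=w\psi(wy)$. Let $T$ be a large power of two, and let $w_0$ be the integer power of two in $[T/B_n,2T/B_n)$. With $w$ running over powers of two, write
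\[
h=h*\psi_{w_0}+\sum_{w_0\le w<1/T}h*(\psi_{2w}-\psi_w)+h_1,\qquad h_1=h-h*\psi_{1/T}.
\]
By Fourier inversion and Theorem \ref{CLT}, the first term satisfies (\ref{smooth}), with the same main term, up to an error $o(1)+C\int_T^\infty e^{-t^2/2}dt$.

A fixed smooth partition of unity splits $\psi_2-\psi_1$ into finitely many functions with spectra in intervals $[\xi-\delta|\xi|,\xi+\delta|\xi|]$, where $1\le|\xi|\le4$. By dilation, (\ref{band}) and (a), the middle sum contributes at most $C(\log T)^{1-s}$.

Finally, subtract from $h_1$ the functions $h_1*g_{\xi,\omega}$, where $\xi$ runs over the finitely many points of $\mathcal Z$ in the spectrum of $h$. By (c) their contribution is small when $\omega$ is small. The remainder has compact spectrum disjoint from $\mathcal Z\cup\{0\}$. By (b) and a partition of unity it contributes $o(1)$. Letting $n\to\infty$, $\omega\to0$ and $T\to\infty$, in this order, proves (\ref{smooth}).

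In the integer case choose $h$ with $\sum_l\hat h(t+2\pi l)=1$. Then $\int h=h(0)=1$ and $h$ vanishes at the other integers, so (\ref{smooth}) gives (\ref{LLTZ}).

In the other case, take any sequence $u_n$ along which $B_np_n(u_n)$ has a limit $c_0$. By (\ref{smooth}) with some $h\ge\mathbf 1_{[0,1]}$, the measures $B_nP(S_n-u_n\in\cdot)$ are uniformly bounded on unit intervals. Every vague limit point agrees with $c_0\,dy$ on a dense subset of the Schwartz space, and hence equals $c_0\,dy$. The same applies to subsequences, which gives (\ref{LLT}).
\end{proof}

\subsection{Sequences}

Let $d=1$ and $Y_m=X_{m-n+1}+\dots+X_m$. Each $Y_m$ has the law of $S_n$. For an interval $I$ of integers define
\[
\Phi_I(y)=\sum_{m\in I}g(Y_m-y),\qquad \mathcal N_I=\|\Phi_I\|_1\le C|I| .
\]

\begin{lemma}\label{trace}
If $|I|\le n/2$, then $E_n(\xi,\omega)\le C\|\mathcal N_I\|_2/|I|+C|\xi||I|/\sqrt n$.
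\end{lemma}

\begin{proof}
Let $A$ be the set of sites occurring in every $Y_m$, $m\in I$. Then $|A|\ge n/2$. Put $G=|I|^{-1}\int_u^\infty|\Phi_I|$ and $\Psi=|I|^{-1}\int_u^{u+a}|\Phi_I|$. Increasing a coordinate in $A$ translates $\Phi_I$ to the right. So $G$ is nondecreasing in these coordinates, and $G(x)-G(x-ae_j)=\Psi(x)$ for $j\in A$. At most $2|I|$ other coordinates enter $G$, each with Lipschitz constant $C|\xi|$. By stationarity $\E\Psi\ge\int_u^{u+a}|\E g(S_n-y)|\,dy$. Now apply Lemma \ref{anti} and (\ref{avg}).
\end{proof}

Let $b=\lceil\xi^{-2}\rceil$. We say that $I$ has \emph{level} $l$ if $|I|=b2^l\le n$, and we then put $f_l=\E\mathcal N_I/|I|$. By the triangle inequality $f_l$ is nonincreasing in $l$.

Let $I$ have level at least $4l$. Tile it by intervals $J$ of level $l$, and put $\overline{\mathcal N}_I=\sum_J\mathcal N_J\ge\mathcal N_I$. The variable $\mathcal N_J$ is unchanged when a constant is added to all $Y_m$, $m\in J$. So it depends only on the sites in $J\cup(J-n)$, and it is $C|\xi||J|$-Lipschitz. Lemma \ref{cov} gives
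\begin{equation}\label{conc}
\E\overline{\mathcal N}_I=f_l|I|,\qquad \big\|\overline{\mathcal N}_I-f_l|I|\big\|_2\le C|\xi||J||I|^{1/2}\le C2^{-l}|I| .
\end{equation}

The following lemma is the heart of the proof. Lemma \ref{stein} gives no rate, but (\ref{conc}) makes its error relative to $f_l$, so that a fixed gain can be iterated. Tracking an entropy across scales is reminiscent of Hochman (2014).

\begin{lemma}\label{decay}
Let $\mathcal K$ be a compact set disjoint from $\mathcal Z$. There are $\delta\in(0,1/4]$ and $C$ such that $f_l\le Cl^{-2}$ whenever $\xi\in\mathcal K\setminus\{0\}$, $\omega=\delta|\xi|$, $l\ge1$ and $b2^l\le n$.
\end{lemma}

\begin{proof}
Put $\bar f=f_l+2^{-l/2}$. We show that, for a suitable $\delta$ and all large $l$ with $b2^{16l}\le n$,
\begin{equation}\label{contr}
f_{16l}\le2^{-9}\bar f .
\end{equation}
This suffices: $f_l+2^{-l/2}$ is then divided by at least $16^2$ when $l$ is multiplied by $16$, and $f_l$ is bounded and nonincreasing. Below, $o(1)$ refers to $l\to\infty$ and is uniform in $\xi$ and $n$. The constants $C$ do not depend on $\delta$.

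\emph{Step 1: the two halves of an interval have uncorrelated phases.} Let $I$ have level between $4l+1$ and $16l$, with left half $I_1$ and right half $I_2$. Let $J$ be the first level $l$ tile of $I_2$, and let $I_3=I_2\setminus J$. Define
\[
\Pi(z,w)=\frac{\bar zw}{|z|+|w|},\qquad W=\int\Pi(\Phi_{I_1},\Phi_{I_3})\,dy,\qquad \mathcal N'=\overline{\mathcal N}_I-\mathcal N_J,
\]
with $\Pi(0,0)=0$. The function $\Pi$ is Lipschitz on $\mathbb C^2$, and $|W|\le\mathcal N'$. We claim that
\begin{equation}\label{cross}
|\E W|\le(C\delta+o(1))\bar f|I| .
\end{equation}
Let $0\le\chi\le1$ be $1$-Lipschitz, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$, and set
\[
F=\chi\Big(\frac{\mathcal N'}{\bar f|I|}\Big)\frac{W}{\bar f|I|},\qquad\text{so that }|F|\le3 .
\]
By (\ref{conc}) and Chebyshev's inequality, $P(\mathcal N'>2\bar f|I|)\le C2^{-l}=o(\bar f)$. So it is enough to show that $|\E F|\le C\delta+o(1)$.

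The derivative of $\Phi_{I_1}$ or $\Phi_{I_3}$ in any coordinate is $-\Phi'_{I'}$ for a subinterval $I'$. This subinterval consists of whole tiles and at most two partial ones. By Bernstein's inequality, $\|\Phi'_{I'}\|_1\le C|\xi|(\mathcal N'+|J|)$. Moreover $\mathcal N'$ is $C|\xi||J|$-Lipschitz, and $|J|\le\bar f|I|$. Hence $F$ is $C|\xi|$-Lipschitz.

The sites of $J$ occur in no $Y_m$ with $m\in I_1$ and in every $Y_m$ with $m\in I_3$. Therefore $F$ depends on them only through $s=S(J)$. Adding $v$ to $s$ leaves $\mathcal N'$ and $\Phi_{I_1}$ unchanged and translates $\Phi_{I_3}$ by $v$. Since $e^{i\xi y}\Phi_{I_3}(y)$ has spectrum in $[-2\omega,2\omega]$,
\[
\|\Phi_{I_3}(\cdot-v)-e^{i\xi v}\Phi_{I_3}\|_1\le2\omega|v|\,\mathcal N' .
\]
As $\Pi(z,e^{i\xi v}w)=e^{i\xi v}\Pi(z,w)$, we get $|F(x,s+v)-e^{i\xi v}F(x,s)|\le C\omega|v|$. It follows that $|\mathcal DF-i\xi\hat\kappa(-\xi)F|\le C\omega$. Lemma \ref{stein} with $A=J$ now gives
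\[
|\hat\kappa(\xi)|\,|\E F|\le C\delta+C\Delta(J)+C|\xi|^{-1}|J|^{-1/2}=C\delta+o(1).
\]
Since $|\hat\kappa|$ is bounded below on $\mathcal K$, this proves (\ref{cross}).

\emph{Step 2: an entropy grows slowly.} Put $\Theta=2^{14}$, $z_0=\omega b2^{4l}$ and
\[
\mathcal U(z)=|z|\big(\Theta+\log(1+|z|/z_0)\big).
\]
For complex $z$ and $w$,
\begin{equation}\label{bell}
\mathcal U(z+w)\le\mathcal U(z)+\mathcal U(w)+(|z|+|w|)/\Theta+\Theta\re\Pi(z,w).
\end{equation}
Indeed, let $r=|z|$ and $t=|w|$. Then $r+t-|z+w|\ge\frac{rt}{r+t}-\re\Pi(z,w)$, so
\[
\mathcal U(z+w)\le\mathcal U(r+t)-\Theta\frac{rt}{r+t}+\Theta\re\Pi(z,w).
\]
Also, since $\log(1+y)\le\sqrt y$,
\[
\mathcal U(r+t)-\mathcal U(r)-\mathcal U(t)\le r\log\Big(1+\frac tr\Big)+t\log\Big(1+\frac rt\Big)\le2\sqrt{rt}\le\Theta\frac{rt}{r+t}+\frac{r+t}\Theta .
\]

For $4l\le k\le16l$ let $u_k=|I|^{-1}\E\int\mathcal U(\Phi_I)\,dy$, where $I$ has level $k$. Since $|\Phi_I|\le C\omega|I|$, we have $u_{4l}\le C\bar f$. For the same reason, $\mathcal U$ is $Cl$-Lipschitz on the range of all the functions involved. So deleting $\Phi_J$ from $\Phi_I$ or from $\Phi_{I_2}$ changes the integral of $\mathcal U$ by at most $Cl|J|=o(\bar f|I|)$. Apply (\ref{bell}) to $\Phi_{I_1}$ and $\Phi_{I_3}$, and use (\ref{cross}). We obtain $u_{k+1}\le u_k+(1/\Theta+C\delta+o(1))\bar f$, and hence
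\begin{equation}\label{ent}
u_{16l}\le l\,\big(12/\Theta+C\delta+o(1)\big)\bar f .
\end{equation}

\emph{Step 3: the entropy dominates $l f_{16l}$.} Let $I$ have level $16l$, and fix $m_0\in I$. For $m\in I$ we have $\E|Y_m-Y_{m_0}|\le2\sigma|I|^{1/2}$, and $1/\omega\le|I|^{1/2}$ when $l$ is large. So, by Markov's inequality, the integral of $|\Phi_I|$ over $\{|y-Y_{m_0}|>2^l|I|^{1/2}\}$ has mean at most $C2^{-l}|I|$. Among the remaining $y$, those with $|\Phi_I(y)|\le z_1:=2^{-2l}|I|^{1/2}$ contribute at most $2^{1-l}|I|$. Finally, $z_1/z_0=4^l/(\omega\sqrt b)\ge e^l$ for large $l$. So $\mathcal U(\Phi_I)\ge l|\Phi_I|$ wherever $|\Phi_I|>z_1$. Thus
\[
f_{16l}\le u_{16l}/l+C2^{-l}.
\]
Together with (\ref{ent}) this gives (\ref{contr}) when $\delta$ is small.
\end{proof}

\paragraph{Proof of Theorem \ref{seq}.}
We verify the conditions of Lemma \ref{red}. Let $\mathcal K$, $\delta$ and $\xi$ be as in Lemma \ref{decay}, and suppose that $\Lambda=|\xi|\sqrt n$ is large. Take $l=\lfloor\frac15\log_2\Lambda\rfloor$, and let $I$ have level $4l$. Then $|I|\le Cn\Lambda^{-6/5}$. By Lemma \ref{trace}, (\ref{conc}) and Lemma \ref{decay},
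\[
E_n(\xi,\delta|\xi|)\le C(f_l+2^{-l})+C\Lambda^{-1/5}\le C(\log\Lambda)^{-2}.
\]
Taking for $\mathcal K$ a small interval around $0$ gives (a). Taking $\mathcal K=\{\xi\}$ gives (b).

Now suppose that $\varphi_n(\xi)\to0$, and fix $I=\{1,\dots,H\}$. Replacing $Y_m$ by $Y_1$ in the argument of $\psi$ shows that
\[
\mathcal N_I\le C\Big|\sum_{m\in I}e^{i\xi Y_m}\Big|+C\omega\sum_{m\in I}|Y_m-Y_1| .
\]
The variable $Y_m-Y_{m'}$ is the difference of two sums of length $|m-m'|$, one shifted from the other by $n$. By Lemma \ref{cov}, $\E e^{i\xi(Y_m-Y_{m'})}\to|\varphi_{|m-m'|}(\xi)|^2$ as $n\to\infty$. Lemma \ref{trace} therefore gives
\[
\limsup_nE_n(\xi,\omega)\le C\Big(H^{-2}\sum_{m,m'\in I}|\varphi_{|m-m'|}(\xi)|^2\Big)^{1/2}+C\omega\sqrt H .
\]
Letting $\omega\to0$ and then $H\to\infty$ proves (c) at $\xi$. In case (i) this applies to all of $\mathcal Z$. In case (ii), $\mathcal Z\subset(2\pi/q)\Z$, and equidistribution modulo $q$ gives $\varphi_n(\xi)\to0$ on $\mathcal Z\setminus2\pi\Z$. This proves sufficiency.

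Conversely, (\ref{LLT}) and Scheff\'e's lemma show that the density $u\mapsto c^{-1}P(u\le S_n\le u+c)$ is at $L^1$ distance $o(1)$ from $p_n$. Taking Fourier transforms gives $\varphi_n(t)\to0$ for $0<|t|<2\pi/c$, and $c$ is arbitrary. In the same way (\ref{LLTZ}) gives $\sum_k|P(S_n=k)-p_n(k)|\to0$, which implies equidistribution modulo every $q$. \hfill\rule{0.5em}{0.5em}

\subsection{Fields: total variation}

Let $\gamma_k(\xi,\omega)$ be the supremum of $|\E V(X,S(Q_k))|$ over the following functions $V(x,s)$ of $s\in\R$ and of the coordinates outside $Q_k$: $|V|\le1$, $V$ is $|\xi|$-Lipschitz in each $x_i$, and $V(x,\cdot)$ has spectrum in $[\xi-2\omega,\xi+2\omega]$. By Bernstein's inequality, such a $V$ is $2|\xi|$-Lipschitz in $s$.

\begin{lemma}\label{gam}
\begin{enumerate}
\item[(i)] If $[\xi-2\omega,\xi+2\omega]$ does not meet $\mathcal Z$, then $\gamma_k(\xi,\omega)\to0$ as $k\to\infty$.
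\item[(ii)] For $k\ge l$ we have $\gamma_k(\xi,\omega)\le C\beta_l(\xi)+C\omega l^{d/2}$.
\item[(iii)] Let $R=1/|\xi|$ be large, $r=\lfloor R^{1/(d+2)}\rfloor$ and $k^d\ge R^2$. Then
\[
\gamma_k(\xi,\omega)\le C\big(\theta(r)+1/r+Rk^{-d/2}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Wiener's lemma there is $w\in L^1$ with $it\hat\kappa(-t)\hat w(t)=1$ near $[\xi-2\omega,\xi+2\omega]$. The convolution $F=V*w$ in the variable $s$ is bounded and Lipschitz, uniformly in $V$ and $k$, and $\mathcal DF=V$. Apply Lemma \ref{stein}.

(ii) The function $e^{-i\xi s}V(x,s)$ is $2\omega$-Lipschitz in $s$. So $V(X,S(Q_k))$ differs by at most $2\omega|S(Q_l)|$ from $e^{i\xi S(Q_l)}V(X,S(Q_k\setminus Q_l))$. The last factor is a bounded $2|\xi|$-Lipschitz function of the coordinates outside $Q_l$.

(iii) We use a local expansion as in Tikhomirov (1980). Convolution with a kernel of $L^1$ norm at most $CR$ gives a primitive $F$ of $V$ in $s$. It satisfies $|F|\le CR$ and $|\partial_s^2F|\le2/R$, and it is $C$-Lipschitz. Put
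\[
\zeta_j=\arctan X_j-\E\arctan X_0,\qquad Z_j=S(j+[-r,r]^d),
\]
and let $\bar Z_j$ be $Z_j$ truncated to $[-r^{d+1},r^{d+1}]$. Then $\E Z_j^2\le Cr^d$ and $\E|Z_j-\bar Z_j|\le C/r$. By association, $\E\zeta_jZ_j\ge\E\zeta_0X_0>0$.

Let $A$ be the set of $j$ with $j+[-r,r]^d\subset Q_k$, so that $|A|\ge k^d/2$. For $j\in A$, Lemma \ref{cov} gives $|\E\zeta_jF(X,S(Q_k)-Z_j)|\le C\theta(r)$. By Taylor's formula, with $F$ and $V$ evaluated at $(X,S(Q_k))$,
\[
\E\zeta_jF=\E\zeta_j\bar Z_jV+O\big(\theta(r)+1/r+r^d/R\big).
\]
Average over $j\in A$. The left side becomes $O(Rk^{-d/2})$. The sum $\sum_{j\in A}\zeta_j\bar Z_j$ is $Cr^{d+1}$-Lipschitz. So the average of $\zeta_j\bar Z_j$ has standard deviation at most $Cr^{d+1}k^{-d/2}\le C/r$. Its mean is bounded below by a positive constant when $R$ is large. This gives the bound on $|\E V|$.
\end{proof}

\paragraph{Proof of Theorem \ref{TV}.}
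(i) Let $v$ be a Borel function with $|v|\le1$. Apply Lemma \ref{stein} with $A=\Gamma_n$ and $F(s)=\int_0^sv$. This gives
\[
\Big|\E v(S_n+U)-\frac{B_n^2}{\sigma^2|\Gamma_n|}\int v\,p_n^*\Big|\le\Delta(\Gamma_n),\qquad p_n^*(y)=B_n^{-2}\,\E(S_n;S_n>y).
\]
Here $p_n^*$ is a probability density, the zero-bias density of Goldstein and Reinert (1997). By Theorem \ref{CLT} and uniform integrability, $B_np_n^*(B_nz)$ converges for each $z$ to the standard normal density. Scheff\'e's lemma gives $\|p_n^*-p_n\|_1\to0$, which proves (i).

(ii) For $h\in L^1$ let $d_n(h)=\int|\E h(S_n-u)-\int h(y-u)p_n(y)\,dy|\,du$. Then $d_n(h*f)\le d_n(h)\|f\|_1$, and (i) shows that $d_n(\kappa(-\,\cdot))\to0$. By Wiener's lemma, $d_n(h)\to0$ whenever $h$ has compact spectrum disjoint from $\mathcal Z$.

Let $\xi\in\mathcal Z\setminus2\pi\Z$ and fix $l$. For large $n$ the set $\Gamma_n$ contains a translate of $Q_l$. Testing against $g*v$ with $|v|\le1$ shows that $\int|\E g(S_n-u)|\,du\le C\gamma_l(\xi,\omega)$. Also $\|p_n*g\|_1\to0$, because $\int g=0$. By Lemma \ref{gam}(ii), $\lim_{\omega\to0}\limsup_nd_n(g_{\xi,\omega})=0$.

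Let $h$ be the interpolating function from the integer case of Lemma \ref{red}. Decomposing it as we decomposed $h_1$ there, we get $d_n(h)\to0$. A function $f$ with spectrum in $[-2\pi,2\pi]$ satisfies
\[
\sum_k|f(k+c)|\le\|f\|_1+\|f'\|_1\le C\|f\|_1\qquad\text{for every }c.
\]
Apply this to the difference in the definition of $d_n(h)$. On the lattice that carries $S_n$ we have $\E h(S_n-u)=P(S_n=u)$. The Gaussian term differs from $p_n(u)$ by a function which, together with its derivative, is $o(1)$ in $L^1$. This proves (ii). \hfill\rule{0.5em}{0.5em}

\subsection{Fields: the uniform theorem}

When $d\ge2$, translating a cube changes too many summands for the argument of Lemma \ref{trace}. We replace the function $G$ used there by the value of an optimization problem. Put
\[
N=n^d,\quad R=1/|\xi|,\quad \Lambda=|\xi|\sqrt N,\quad k=\lceil(R^2\Lambda^{1/10})^{1/d}\rceil,\quad p=\lfloor n/(2k)\rfloor,\quad M=p^d .
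\]
We assume that $\Lambda$ is large, so that $M$ is comparable to $\Lambda^{19/10}$. Fix $\alpha\in(2,3]$, and let $\Lambda^{-1/20}\le q\le1$. For $m\in Q_p$ define
\[
W_m=km+(-n,0]^d,\qquad Y_m=S(W_m\cap\Z^d).
\]
Each $Y_m$ has the law of $S_n$. All the $W_m$ contain $A=(-n/2,0]^d\cap\Z^d$, and their union contains at most $CN$ sites. The cell $C_m=km+(-k,0]^d$ lies in $W_{m'}$ if $m'\ge m$ coordinatewise, and it is disjoint from $W_{m'}$ otherwise.

The next lemma is proved by the method of exponential weights (see Cesa-Bianchi and Lugosi, 2006).

\begin{lemma}\label{learn}
Let $\mathcal V$ be a finite family of arrays $v=(v_m)_{m\in Q_p}$ of functions that are bounded by $1$ and have spectrum in $[\xi-2\omega,\xi+2\omega]$. If $\log|\mathcal V|\le Cq^2M$, then
\[
\Big\|\Big(\max_{v\in\mathcal V}\frac1M\re\sum_mv_m(Y_m)\Big)^+\Big\|_2\le C\big(q+q^{-\alpha}\gamma_k(\xi,\omega)\big).
\]
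\end{lemma}

\begin{proof}
The hyperplanes through the faces of the $W_m$ cut their union into $(2p-1)^d$ boxes. If $s$ is the vector of sums over these boxes, then $Y=Ts$. Here $T=T_1^{\otimes d}$, and row $i$ of $T_1$ is the indicator of $\{i,\dots,i+p-1\}$. The matrix $T_1$ is a submatrix of a circulant of order $2p$ whose eigenvalues have modulus at most $p/\max(1,|l|)$, $-p<l\le p$. Since $2/\alpha<1$, the singular values $\lambda_i$ of $T$ satisfy $\sum_i\lambda_i^{2/\alpha}\le CM$. With $\tau=q^\alpha$ we get
\[
\log\det(\mathrm{Id}+2\tau^2TT^{\top})\le C\sum_i(\tau\lambda_i)^{2/\alpha}\le Cq^2M .
\]

Let $v$ be uniform on $\mathcal V$. Independently, let $\eta$ be a vector of independent variables with density $e^{-|y|}/2$, one for each box. Write $\mathbf E$ for the expectation over $(v,\eta)$ with $x$ fixed. The vector $\eta$ is a mixture of centred Gaussian vectors whose covariance matrices $\Sigma$ have mean $2\,\mathrm{Id}$. By Jensen's inequality,
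\begin{equation}\label{ball}
\mathbf E\exp(-\tau^2|T\eta|^2/2)=\mathbf E\det(\mathrm{Id}+\tau^2T\Sigma T^\top)^{-1/2}\ge e^{-Cq^2M}.
\end{equation}
Define
\[
w_m=v_m\big(Y_m+\tau R(T\eta)_m\big),\qquad \mathcal F=\frac1{qM}\log\mathbf E\exp\Big(q\re\sum_mw_m\Big).
\]
Since $|v_m'|\le2/R$, we have $q|w_m-v_m(Y_m)|\le2q^2+\tau^2(T\eta)_m^2/2$. So (\ref{ball}) and the bound on $|\mathcal V|$ give
\begin{equation}\label{soft}
\max_{v\in\mathcal V}\frac1M\re\sum_mv_m(Y_m)\le\mathcal F+Cq .
\end{equation}

Order $Q_p$ lexicographically. Let $\bar w_m$ be the mean of $w_m$ under the probability measure on $(v,\eta)$ with density proportional to $\exp(q\re\sum_{m'\text{ before }m}w_{m'})$. Adding the terms one at a time and using $e^y\le1+y+y^2$ for $|y|\le1$, we find
\[
\mathcal F\le q+\frac1M\sum_m\re\bar w_m .
\]
After the substitution $\eta'=s+\tau R\eta$, the configuration enters only through the density of $\eta'$. The logarithm of this density is $1/(\tau R)$-Lipschitz in $x$. Hence $\bar w_m$ is $2/(\tau R)$-Lipschitz, and $\mathcal F$ is $1/(qM\tau R)$-Lipschitz.

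In the original variables $(v,\eta)$, the measure defining $\bar w_m$ does not depend on the sites in $C_m$. So $\bar w_m$ depends on those sites only through their sum. As a function of that sum it is a mixture of translates of the functions $v_m$. Thus $\tau\bar w_m/2$ is, up to a translation of the lattice, admissible in the definition of $\gamma_k$. It follows that $\E\mathcal F\le q+2\gamma_k(\xi,\omega)/\tau$.

By Lemma \ref{cov}, the standard deviation of $\mathcal F$ is at most $C\Lambda/(q\tau M)\le C\Lambda^{-9/10}q^{-4}\le Cq$. The lemma now follows from (\ref{soft}).
\end{proof}

\begin{lemma}\label{path}
If $\Lambda$ is large and $\omega\sqrt N\ge1$, then $E_n(\xi,\omega)\le C(q+q^{-\alpha}\gamma_k(\xi,\omega))$.
\end{lemma}

\begin{proof}
\emph{Step 1: a monotone function.} The construction resembles the width functions of Alberti, Cs\"ornyei and Preiss (2005). For a finite positive measure $\mu$ on $\R\times\R^d$, of total mass $|\mu|$, put
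\[
\mu_m(t)=\mu((-\infty,t]\times W_m),\qquad \ell_\mu(t)=\frac1M\sum_mg(Y_m-t-\mu_m(t)).
\]
Since $t+\mu_m(t)$ increases with speed at least one,
\begin{equation}\label{speed}
\int f(t+\mu_m(t))\,dt\le\int f(y)\,dy\qquad\text{for }f\ge0 .
\end{equation}
Fix $u$ and define
\[
G(x)=\sup_\mu\Big\{\int_u^\infty|\ell_\mu(t)|\,dt-\frac{q|\mu|}{\sqrt N}\Big\},\qquad \Psi(x)=\int_u^{u+a}|\ell_0(t)|\,dt .
\]
The function $G$ is lower semicontinuous, and $0\le\Psi\le G\le\|\psi\|_1$. We may restrict the supremum to measures carried by $\{t\ge u\}$. Adding to $\mu$ an atom of mass $c$ at $(u,i)$ shows that $G(x+ce_i)\ge G(x)-qc/\sqrt N$. Delaying $\mu$ by the time $a$ shows that $G(x)\ge\Psi(x)+G(x-ae_j)$ for $j\in A$. So Lemma \ref{anti} applies with $b_i=q/\sqrt N$ on the union of the $W_m$. Since $\E\ell_0(t)=\E g(S_n-t)$, inequality (\ref{avg}) yields
\begin{equation}\label{EG}
E_n(\xi,\omega)\le C\sup_u\|G\|_2+Cq .
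\end{equation}

\emph{Step 2: reduction to a finite family.} Only measures with $|\mu|\le H:=\|\psi\|_1\sqrt N/q$ matter in the supremum. For these, by (\ref{speed}), the integral of $|\ell_\mu|$ over $|t|>2H$ is at most
\[
\mathcal R:=\frac1M\sum_m\int_{|y|>H}|g(Y_m-y)|\,dy\le\frac C{HM}\sum_m\big(|Y_m|+1/\omega\big),
\]
and $\|\mathcal R\|_2\le Cq$. Without changing $\mu_m(t)$ for $|t|<2H$, we may assume that $\mu$ has mass exactly $H$ and is carried by $[-2H,2H]$ times a fixed cube.

We use Theorem 1 of Aistleitner and Dick (2014). It states that for every Borel probability measure on $[0,1]^{d+1}$ and every $J\ge 1$, there are $J$ points whose empirical measure differs from it by at most $C(2+\log_2J)^{(3d+4)/2}/J$ on all boxes with a vertex at the origin. This bound is at most $CJ^{-2/3}$. Take $J=\lceil C(\Lambda/q^2)^{3/2}\rceil$. We obtain a measure $\tilde\mu$ made of $J$ atoms of mass $H/J$, such that $|\mu_m(t)-\tilde\mu_m(t)|\le qR$ for all $m$ and $t$. By (\ref{speed}),
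\[
\int|\ell_\mu-\ell_{\tilde\mu}|\le\int\sup_{|c|\le qR}|g(y+c)-g(y)|\,dy\le2qR\|g'\|_1\le Cq .
\]
Round the times of the atoms to multiples of $qR/J$. This alters $\ell_{\tilde\mu}$ on a set of measure at most $qR$. Since $\|g\|_\infty\le C/R$, it costs another $Cq$. The spatial position of an atom matters only through the set of $W_m$ that contain it. So there are now at most $\exp(CJ\log\Lambda)$ possibilities for the functions $(\tilde\mu_m)$.

Cut $[-2H,2H]$ at the times of the atoms and at the multiples of $qR$. This gives at most $CJ$ intervals $P$. On each of them $\ell_{\tilde\mu}$ is smooth, and
\[
\int_P|\ell_{\tilde\mu}|\le\Big|\int_P\ell_{\tilde\mu}\Big|+qR\int_P|\ell_{\tilde\mu}'| .
\]
By (\ref{speed}) the last terms sum to at most $Cq$. Also, $|z|\le\sqrt2\max\re(cz)$, where the maximum is over $c\in\{\pm1,\pm i\}$. Let $\mathcal V$ consist of the arrays
\[
v_m(y)=\|\psi\|_1^{-1}\sum_Pc_P\int_Pg(y-t-\tilde\mu_m(t))\,dt,\qquad c_P\in\{\pm1,\pm i\},
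\]
for all the possible $\tilde\mu$. These functions are bounded by $1$, by (\ref{speed}), and have spectrum in $[\xi-2\omega,\xi+2\omega]$. We have shown that, for every $u$,
\[
G\le C\Big(\max_{v\in\mathcal V}\frac1M\re\sum_mv_m(Y_m)\Big)^++Cq+\mathcal R .
\]
Finally, $\log|\mathcal V|\le CJ\log\Lambda\le C\Lambda^{33/20}\log\Lambda\le C\Lambda^{9/5}\le Cq^2M$. Lemma \ref{learn} and (\ref{EG}) complete the proof.
\end{proof}

\paragraph{Proof of Theorem \ref{field}.}
We may assume that $\epsilon\le1$, and we take $\alpha=2+\epsilon/2$. We check the conditions of Lemma \ref{red}, recalling that $B_n$ is comparable to $\sqrt N$.

Let $\omega=|\xi|/4$, and suppose that $L=\min(R,\Lambda)$ is large. Since $Rk^{-d/2}\le\Lambda^{-1/20}$, Lemma \ref{gam}(iii) and (\ref{log}) give $\gamma_k(\xi,\omega)\le C(\log L)^{-3-\epsilon}$. Apply Lemma \ref{path} with
\[
q=(\log L)^{-s},\qquad s=\frac{3+\epsilon}{1+\alpha}>1 .
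\]
This gives $E_n(\xi,\omega)\le C(\log L)^{-s}$, which is (a).

If $\xi$, $\omega$ and $q$ are fixed and $n\to\infty$, then $k\to\infty$. By Lemma \ref{path},
\[
\limsup_nE_n(\xi,\omega)\le Cq+Cq^{-\alpha}\limsup_k\gamma_k(\xi,\omega),
\]
where $C$ does not depend on $\omega$ or $q$. If $\xi\notin\mathcal Z\cup\{0\}$ and $\omega$ is small, the last term vanishes by Lemma \ref{gam}(i). Letting $q\to0$ gives (b). If $X$ is aperiodic at $\xi$, Lemma \ref{gam}(ii) shows that $\limsup_k\gamma_k(\xi,\omega)\to0$ as $\omega\to0$. Letting $\omega\to0$ and then $q\to0$ gives (c) at $\xi$. Both assertions now follow from Lemma \ref{red}. \hfill\rule{0.5em}{0.5em}

\section*{References}
\begingroup\small\parindent0pt\parskip2pt

Aistleitner, C. and Dick, J. (2014). Low-discrepancy point sets for non-uniform measures. \emph{Acta Arith.} 163, 345--369.

Alberti, G., Cs\"ornyei, M. and Preiss, D. (2005). Structure of null sets in the plane and applications. In \emph{European Congress of Mathematics}, 3--22. EMS.

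Barbour, A. D., Holst, L. and Janson, S. (1992). \emph{Poisson Approximation}. Oxford University Press.

Birkel, T. (1988). On the convergence rate in the central limit theorem for associated processes. \emph{Ann. Probab.} 16, 1685--1698.

Bulinski, A. and Shabanovich, E. (1998). Asymptotical behaviour for some functionals of positively and negatively dependent random fields. \emph{Fundam. Prikl. Mat.} 4, 479--492.

Bulinski, A. and Shashkin, A. (2007). \emph{Limit Theorems for Associated Random Fields and Related Systems}. World Scientific.

Cesa-Bianchi, N. and Lugosi, G. (2006). \emph{Prediction, Learning, and Games}. Cambridge University Press.

Dobrushin, R. L. and Tirozzi, B. (1977). The central limit theorem and the problem of equivalence of ensembles. \emph{Comm. Math. Phys.} 54, 173--192.

Dolgopyat, D. and Sarig, O. (2023). \emph{Local Limit Theorems for Inhomogeneous Markov Chains}. Springer.

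Esary, J. D., Proschan, F. and Walkup, D. W. (1967). Association of random variables, with applications. \emph{Ann. Math. Statist.} 38, 1466--1474.

Fortune, T., Peligrad, M. and Sang, H. (2021). A local limit theorem for linear random fields. \emph{J. Time Series Anal.} 42, 696--710. arXiv:2007.05036.

Gnedenko, B. V. (1948). On a local limit theorem of the theory of probability. \emph{Uspekhi Mat. Nauk} 3, 187--194.

Goldstein, L. and Reinert, G. (1997). Stein's method and the zero bias transformation with application to simple random sampling. \emph{Ann. Appl. Probab.} 7, 935--952.

Goldstein, L. and Wiroonsri, N. (2018). Stein's method for positively associated random variables with applications to the Ising and voter models, bond percolation, and contact process. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 54, 385--421.

Herrndorf, N. (1984). An example on the central limit theorem for associated sequences. \emph{Ann. Probab.} 12, 912--917.

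Hochman, M. (2014). On self-similar sets with overlaps and inverse theorems for entropy. \emph{Ann. of Math.} 180, 773--822.

Johnson, O. (2001). An information-theoretic central limit theorem for finitely susceptible FKG systems. arXiv:math/0109156.

Kamae, T., Krengel, U. and O'Brien, G. L. (1977). Stochastic inequalities on partially ordered spaces. \emph{Ann. Probab.} 5, 899--912.

Newman, C. M. (1980). Normal fluctuations and the FKG inequalities. \emph{Comm. Math. Phys.} 74, 119--128.

Newman, C. M. and Wright, A. L. (1981). An invariance principle for certain dependent sequences. \emph{Ann. Probab.} 9, 671--675.

Penrose, M. D. and Peres, Y. (2011). Local central limit theorems in stochastic geometry. \emph{Electron. J. Probab.} 16, 2509--2544.

Procacci, A. and Scoppola, B. (2023). On the local central limit theorem for interacting spin systems. arXiv:2308.06178.

Shepp, L. A. (1964). A local limit theorem. \emph{Ann. Math. Statist.} 35, 419--423.

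Stone, C. (1965). A local limit theorem for nonlattice multi-dimensional distribution functions. \emph{Ann. Math. Statist.} 36, 546--551.

Strassen, V. (1965). The existence of probability measures with given marginals. \emph{Ann. Math. Statist.} 36, 423--439.

Szewczak, Z. and Weber, M. (2022). Classical and almost sure local limit theorems. arXiv:2208.02700.

Tikhomirov, A. N. (1980). On the convergence rate in the central limit theorem for weakly dependent random variables. \emph{Theory Probab. Appl.} 25, 790--809.

Wood, T. E. (1985). A local limit theorem for associated sequences. \emph{Ann. Probab.} 13, 625--629.

\endgroup
\end{document}
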